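# Fixed points of big algebras: dual real forms and quaternionic convolution varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkner described the coinvariants of minuscule Kirillov algebras under involutions induced by real structures. We treat Hausel's big algebras, for all dominant weights λ and all automorphisms built from a diagram automorphism and a root of unity. In every type, we determine the image of the fixed scheme in the base. For a real structure, λ determines a real form of the Langlands dual algebra. Its real rank is the dimension of the fixed scheme, and the coinvariant ring is free exactly when this form is quasi-split. For $\mathfrak{sl}_{2n}$ and the split inner class, each free coinvariant ring is a Yangian Bethe algebra and is the equivariant intersection cohomology of a quaternionic convolution variety. The real Schubert variety gives the wrong answer outside the minuscule case.

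## 1. Introduction

### Setting

Let $\mathfrak g$ be a pinned complex semisimple Lie algebra with Cartan subalgebra $\mathfrak t$, Weyl group $W$ and simply connected group $G$. Identify $\mathfrak g$ with $\mathfrak g^*$. Let $\check{\mathfrak g}=\check{\mathfrak n}^-\oplus\check{\mathfrak t}\oplus\check{\mathfrak n}$ be the Langlands dual algebra, so $\check{\mathfrak t}=\mathfrak t^*$. Write $\chi$ for the quotient maps onto
$$\mathfrak c=\mathfrak g/\!/G=\mathfrak t^*/W=\check{\mathfrak g}/\!/\operatorname{Int}\check{\mathfrak g}.$$

Let $(V,\varrho)$ be the irreducible representation of highest weight $\lambda$, and put $\Lambda=\lambda+\rho$. The *Kirillov algebra* consists of the equivariant polynomial maps $F:\mathfrak g\to\operatorname{End}V$. Hausel's *big algebra* $\mathcal B^\lambda$ [H] is the commutative subalgebra given by the image of the Feigin–Frenkel centre. It is finite and free over $\mathbb C[\mathfrak c]$, and we write $\pi:\operatorname{Spec}\mathcal B^\lambda\to\mathfrak c$. It contains the *medium algebra*, generated over $\mathbb C[\mathfrak c]$ by the maps $\varrho\circ dp$ for $p\in\mathbb C[\mathfrak c]$. For minuscule $\lambda$ the three algebras coincide.

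Let $\eta$ be a pinned automorphism fixing $\lambda$. It acts on $\mathfrak g$, $\check{\mathfrak g}$ and $V$. Let $\zeta=e^\tau$ be a root of unity of order $m$. Define an automorphism $\gamma$ of $\operatorname{Spec}\mathcal B^\lambda$ by
$$(\gamma^*F)(x)=\eta^{-1}F(\zeta\eta x)\,\eta .$$
Its fixed scheme is $Z=\operatorname{Spec}\mathcal B^\lambda_\gamma$, where $\mathcal B^\lambda_\gamma=\mathcal B^\lambda/(F-\gamma^*F)$ is the *coinvariant ring*. The automorphisms induced by real structures are those with $\zeta=-1$ and $\eta^2=1$ [E1, E2].

### Previous results

- Elkner [E1] treated real structures for **minuscule** $\lambda$. He identified $\mathcal B^\lambda_\gamma$ with the equivariant cohomology of a real partial flag variety and characterised freeness over $\mathbb C[\mathfrak c^\gamma]$. He expected a model by real affine Schubert varieties for all big algebras, and asked for a description of the non-free case [E1, §8].
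- Elkner [E2] treated **medium** algebras, for all $\lambda$ and $\zeta=\pm1$. Excluding certain factors of type $A_{2n}$, he identified the coinvariants **modulo torsion** with the equivariant cohomology of fixed loci in affine Schubert varieties.
- Zveryk [Z] treated big algebras for **$\zeta=1$**, where the coinvariant ring is again a big algebra.

### New results

We treat big algebras for all $\lambda$, $\eta$ and $\zeta$, without discarding torsion. For an $\eta$-fixed weight $\nu$, viewed as a coweight of $\check{\mathfrak g}$, put
$$\theta_\nu=\zeta^{\operatorname{ad}\nu}\eta\in\operatorname{Aut}\check{\mathfrak g},\qquad \mathfrak p_\nu=\ker(\theta_\nu-\zeta^{-1}),\qquad d_\nu=\dim\check{\mathfrak n}^{\theta_\nu}.$$
Put $g_0=\exp(\tau\check\rho)\eta\in G\eta$. Call $\gamma$ *regular* if $\mathfrak c^\gamma$ contains a regular semisimple class. This is automatic for $\zeta=\pm1$, since $\chi(\rho)$ is then fixed.

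**Theorem A.** *Let $\mathfrak g,\lambda,\eta,\zeta$ be arbitrary as above.*

1. *$\mathcal B^\lambda_\gamma$ has a presentation over $\mathbb C[\mathfrak c^\gamma]$ with $d_\rho$ generators and $d_\Lambda$ relations. Their degrees are the eigenvalues of $\operatorname{ad}\rho$ on $\check{\mathfrak n}^{\theta_\rho}$ and of $\operatorname{ad}\Lambda$ on $\check{\mathfrak n}^{\theta_\Lambda}$, respectively.*
2. *As subsets of $\mathfrak c$, we have $\pi(Z)=\chi(\mathfrak p_\Lambda)$.*
3. *If $\gamma$ is regular, the following are equivalent:*
   - *(a) $\mathcal B^\lambda_\gamma$ is free over $\mathbb C[\mathfrak c^\gamma]$;*
   - *(b) $\mathbb C[\mathfrak c^\gamma]\to\mathcal B^\lambda_\gamma$ is injective;*
   - *(c) $\mathfrak p_\Lambda$ contains a regular semisimple element;*
   - *(d) $d_\Lambda=d_\rho$;*
   - *(e) $\operatorname{tr}(g_0|V)\ne0$.*

   *In that case $\mathcal B^\lambda_\gamma$ is a complete intersection, and its Poincaré polynomial over $\mathbb C[\mathfrak c^\gamma]$ is*
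$$\det(1-q^{\operatorname{ad}\Lambda}\mid\check{\mathfrak n}^{\theta_\Lambda})\big/\det(1-q^{\operatorname{ad}\rho}\mid\check{\mathfrak n}^{\theta_\rho}).\tag{1}$$

Part 1 follows quickly from [FFR]. For $\eta=1$, the equivalence of (d) and (e) is classical; see [NPP] for related character criteria. The main new content is part 2 and the freeness criterion. For $\eta=1$ and $\zeta=-1$, (1) is Hausel's even Dynkin polynomial. Thus the last theorem of [E1, §7], proved there for minuscule weights as a step towards conjectures of Hausel, holds for all dominant weights.

**Corollary A′.** *Let $\zeta=-1$ and $\eta^2=1$. Let $\check{\mathfrak g}_\lambda$ be the real form of $\check{\mathfrak g}$ with Cartan involution $\theta_\Lambda$.*

1. *The Krull dimension of $\mathcal B^\lambda_\gamma$ is the real rank of $\check{\mathfrak g}_\lambda$.*
2. *$\mathcal B^\lambda_\gamma$ is free over $\mathbb C[\mathfrak c^\gamma]$ if and only if $\check{\mathfrak g}_\lambda$ is quasi-split. It is then reduced.*
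3. *If $\lambda$ is minuscule, $\mathcal B^\lambda_\gamma$ is always finite and free over $\mathbb C[\mathfrak a]^{W(\mathfrak a)}$. Here $\mathfrak a\subset\mathfrak p_\Lambda$ is a Cartan subspace and $W(\mathfrak a)$ is its little Weyl group.*

Now let $\mathfrak g=\mathfrak{sl}_N$, $N=mn$, $m\ge2$ and $\eta=1$. Write $\lambda\in\mathbb Z^N$ and $\ell_i=\lambda_i+N-i$. Here $\gamma$ is regular, and (d) says that $\lambda$ is *balanced*: each residue class mod $m$ contains exactly $n$ of the $\ell_i$. Write those in class $j\in\{0,\dots,m-1\}$ as
$$m(\mu^j_i+n-i)+j,\qquad i=1,\dots,n,$$
with $\mu^j$ dominant for $GL_n$. The weights $\mu^j$ form the $m$-quotient of $\lambda$. Put
$$E=V_{\mu^0}\otimes\dots\otimes V_{\mu^{m-1}},\qquad R=\mathbb C[c_1,\dots,c_n],\qquad C=\sum_i e_{i+1,i}+\sum_k(-1)^{k-1}c_ke_{1k}.$$
So $C$ is the companion matrix with $\operatorname{tr}\wedge^kC=c_k$.

**Theorem B.** *Let $\lambda$ be balanced.*

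1. *After dividing degrees by $m$, $\mathcal B^\lambda_\gamma$ is isomorphic to the Yangian Bethe algebra $\mathcal Y\subset\operatorname{End}_R(R\otimes E)$ defined in §6. The module $R\otimes E$ is free of rank one over it. The isomorphism sends*
$$\det(y-x)\mapsto\det(y^m-C),\qquad \varrho(x^{mp})\mapsto m\,\varrho_E(C^p)\quad(p\ge1).$$
2. *For $m=2$ there is an isomorphism of graded modules over $H^{2*}_{GL_{2n}}(\mathrm{Gr}_{GL_{2n}})$,*
$$\mathcal B^\lambda_\gamma\;\cong\;IH^{2*}_{GL_n(\mathbb H)}\big(\mathrm{Gr}_{\mathbb H}^{\le\mu^0}\,\tilde\times\,\mathrm{Gr}_{\mathbb H}^{\le\mu^1}\big).$$
*The action on the left is through the medium algebra. On the right it is through restriction to the quaternionic affine Grassmannian $\mathrm{Gr}_{\mathbb H}$ and pullback along the convolution map.*

For $\lambda=\omega_{2k}$ the variety is the Grassmannian of $k$-planes in $\mathbb H^n$, as in the main theorem of [E1]. In general, a single Schubert variety is not enough.

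**Corollary B′.** *Let $m=2$ and $\lambda=(\mu_1,\mu_1,\dots,\mu_n,\mu_n)$, so that the quaternionic real locus of $\mathrm{Gr}^{\le\lambda}$ is $\mathrm{Gr}^{\le\mu}_{\mathbb H}$. Then $\mathcal B^\lambda_\gamma\cong IH_{GL_n(\mathbb H)}(\mathrm{Gr}^{\le\mu}_{\mathbb H})$ as $R$-modules if and only if $\mu_1-\mu_n\le1$, that is, if and only if $\lambda$ is minuscule or trivial.*

Theorem A holds in all types. We claim a cohomological model only in the setting of Theorem B.

## 2. Opers and the presentation

As in [Z], we take fixed points on the side of opers. Let $(e,2\rho,f)$ be the $\eta$-fixed principal triple of $\check{\mathfrak g}$. Let $\mathfrak v_j$ be the $j$-eigenspace of $\operatorname{ad}\rho$ on $\ker\operatorname{ad}e$. Consider the connections
$$\nabla_v=\partial_t+f+v(t),\qquad v(t)=\sum_j\sum_{k=0}^{j+1}v_{j,k}\,t^{k-j-1},\quad v_{j,k}\in\mathfrak v_j.$$
The $v_{j,0}$ are fixed by requiring $r=f-\rho+\sum_j v_{j,0}$ to be conjugate to $-\Lambda$. The other coefficients form a vector space $U$, in which $v_{j,k}$ has weight $k$. Let $\gamma$ act on $U$ by $v_{j,k}\mapsto\zeta^k\eta v_{j,k}$.

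By Kostant's theorem, $v\mapsto\chi(f+v(\infty))$ gives a splitting $U=\mathfrak c\times U'$, where $U'=\{v:v(\infty)=0\}$. The map $v\mapsto\sum_{1\le k\le j}(\operatorname{ad}f)^{j-k}v_{j,k}$ identifies $U'$ with $\check{\mathfrak n}$. It takes the weights to the eigenvalues of $\operatorname{ad}\rho$, and $\gamma$ to $\theta_\rho$.

We use the following known results.

- **(F1)** The Feigin–Frenkel isomorphism gives a graded surjection $\mathbb C[U]\to\mathcal B^\lambda$, under which $\pi(v)=\chi(f+v(\infty))$ [FFT, Thms 5.7, 5.8]. It is $\eta$-equivariant [Z]. Conventions differ by $x\mapsto-x$, which does not affect our statements.
- **(F2)** For generic $x$, and for real regular $x\in\mathfrak t$, the operators $F(x)$ with $F\in\mathcal B^\lambda$ are diagonalisable with simple joint spectrum. The joint eigenvalues are monodromy-free opers [FFR, Cor. 4 and its proof].
- **(F3)** The set of monodromy-free $v\in U'$ is finite [FFR, Thm 1]. By homogeneity it is $\{0\}$.
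- **(F4)** At the principal nilpotent $x_0=\sum f_i\in\mathfrak g$, the highest weight vector $v_\lambda$ is cyclic for the operators $F(x_0)$ [FFR, Cor. 2].

We need equivariant equations for trivial monodromy. Write $t^\nu$ for $t^{\operatorname{ad}\nu}$. Gauging by $t^\rho$ turns $t\nabla_v$ into $t\partial_t+r+\sum_{k\ge1}\sum_jv_{j,k}t^k$. A unique element of $\exp\operatorname{ad}\check{\mathfrak n}$ takes $r$ to $f-\Lambda$, and a unique element of $\exp\operatorname{ad}\check{\mathfrak n}^-$ takes this to $-\Lambda$. Gauge by their product $k_0$, which commutes with $\eta$ by uniqueness.

Then, for $k=1,2,\dots$ in turn, gauge by $\exp(t^k\operatorname{ad}y_k)$. Here $y_k\in\operatorname{im}(\operatorname{ad}\Lambda-k)$ is the unique element that removes the component of the $t^k$-coefficient in that image. Let $h_v(t)$ be the product of these transformations. The result is
$$t\partial_t-\Lambda+\sum_{k\ge1}P_k(v)t^k,\qquad[\Lambda,P_k]=kP_k.$$
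Put $P=\sum P_k:U\to\check{\mathfrak n}$. The gauge transformation $\phi_v(t)=t^{-\Lambda}h_v(t)k_0t^\rho$ takes $\nabla_v$ to $\partial_t+P(v)/t$. So the monodromy is trivial exactly when $P(v)=0$.

The construction commutes with $\eta$ and with rescaling $t$. Hence $P_k$ is a polynomial map of weight $k$, and
$$P(\gamma v)=\theta_\Lambda P(v),\qquad \phi_{\gamma v}(t)\,\theta_\rho=\theta_\Lambda\,\phi_v(\zeta t).\tag{2}$$

By (F2), the components of $P$ vanish in $\mathcal B^\lambda$, which has generic rank $\dim V$. By (F3), these components and the coordinates on $\mathfrak c$ form a homogeneous system of parameters of $\mathbb C[U]$. So $\mathbb C[U]/(P)$ is free over $\mathbb C[\mathfrak c]$, of rank
$$\prod_{\alpha>0}\langle\Lambda,\check\alpha\rangle/\langle\rho,\check\alpha\rangle=\dim V.$$
Therefore $\mathcal B^\lambda=\mathbb C[U]/(P)$.

By (2), $Z$ is the zero scheme of
$$P:\ U^\gamma=\mathfrak c^\gamma\times\check{\mathfrak n}^{\theta_\rho}\longrightarrow\check{\mathfrak n}^{\theta_\Lambda}.$$
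This proves Theorem A(1).

## 3. The inclusion $\pi(Z)\subset\chi(\mathfrak p_\Lambda)$

Fix $v\in Z$ and write $\phi=\phi_v$. Let $D=\partial_t+\operatorname{ad}(f+v(t))$, so that $\phi D\phi^{-1}=\partial_t$. Put
$$\mathcal L=\{Y\in\check{\mathfrak g}[t^{\pm1}]:\phi Y\in\check{\mathfrak g}[[t]]\}.$$
This is a $D$-stable Lie algebra over $\mathbb C[t]$. For some $b$ we have $t^b\check{\mathfrak g}[t]\subset\mathcal L\subset t^{-b}\check{\mathfrak g}[t]$.

Since $v(t)$ is a polynomial in $t^{-1}$, the operator $D$ preserves the finite-dimensional spaces $\mathcal L_k=\mathcal L\cap t^k\check{\mathfrak g}[t^{-1}]$. Thus $D$ is locally finite on $\mathcal L$. Let $D_s$ be its semisimple part.

As $D$ is a derivation, so is $D_s$. As $[D,t]=1$, multiplication by $t$ preserves the generalised eigenspaces of $D$, so $D_s$ is $\mathbb C[t]$-linear. It therefore extends to a $\mathbb C[t^{\pm1}]$-linear derivation of $\check{\mathfrak g}[t^{\pm1}]$. Such a derivation is inner, so $D_s=\operatorname{ad}X(t)$ with $X\in\check{\mathfrak g}[t^{\pm1}]$. From $[D,D_s]=0$ we get $DX=0$. Hence $X_0=\phi X$ is a constant element of $\check{\mathfrak g}$.

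Since $D_s$ preserves $\mathcal L_k$ for large $k$, the element $X$ has no pole at infinity. On $\mathcal L_k/\mathcal L_{k-1}\cong\check{\mathfrak g}$, the operator $D$ acts by $\operatorname{ad}(f+v(\infty))$ and $D_s$ acts by $\operatorname{ad}X(\infty)$. So $X(\infty)$ is the semisimple part of $f+v(\infty)$, and
$$\chi(X_0)=\chi(X(t))=\chi(X(\infty))=\pi(v).$$

Finally, let $(\Gamma Y)(t)=\theta_\rho Y(\zeta t)$. Since $\gamma v=v$, the automorphism $\Gamma$ preserves $\mathcal L$ by (2), and $\Gamma D\Gamma^{-1}=\zeta^{-1}D$. Uniqueness of the Jordan decomposition gives $\Gamma X=\zeta^{-1}X$. By (2), $\theta_\Lambda X_0=\zeta^{-1}X_0$. So $X_0\in\mathfrak p_\Lambda$, as required. ∎

## 4. Freeness: proof of Theorem A(3)

If $g\in G\eta$ and $x\in\mathfrak g$ satisfy $gx=\zeta^{-1}x$, equivariance gives
$$(\gamma^*F)(x)=g^{-1}F(x)\,g.\tag{3}$$

**(d) ⇔ (e).** By (F4) and a dimension count, $F\mapsto F(x_0)v_\lambda$ identifies $\mathbb C[U']/(P)$ with $V$. Since $g_0x_0=\zeta^{-1}x_0$, (3) shows that $\gamma^*$ becomes a nonzero multiple of $g_0^{-1}$. By the Koszul resolution, the graded trace of $\gamma^*$ is
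$$\det(1-q^{\operatorname{ad}\Lambda}\theta_\Lambda\mid\check{\mathfrak n})\big/\det(1-q^{\operatorname{ad}\rho}\theta_\rho\mid\check{\mathfrak n}).$$
This vanishes at $q=1$ to order exactly $d_\Lambda-d_\rho$. The traces of $g_0$ and $g_0^{-1}$ are complex conjugate, so the equivalence follows.

**(d) ⇒ (a).** The ring $\mathcal B^\lambda_\gamma$ is finite over $\mathbb C[\mathfrak c^\gamma]$. If $d_\Lambda=d_\rho$, the relations and the coordinates on $\mathfrak c^\gamma$ form a homogeneous system of parameters of $\mathbb C[U^\gamma]$, hence a regular sequence. This gives freeness, the complete intersection property and (1).

**(a) ⇒ (b) ⇒ (c).** The first implication holds because $\mathcal B^\lambda_\gamma\neq0$. Given (b), the finite map $Z\to\mathfrak c^\gamma$ is surjective. By §3,
$$\chi(\mathfrak p_\Lambda)=\mathfrak c^\gamma,\tag{4}$$
and regularity of $\gamma$ gives (c).

**(c) ⇒ (d).** This is a standard dimension count for graded Lie algebras. Let $X\in\mathfrak p_\nu$ be regular semisimple, with centraliser $\mathfrak h$. Since $\theta_\nu^m=\eta^m$, the automorphism $\theta_\nu$ defines a $\mathbb Z/m$-grading of $\mathfrak k=\check{\mathfrak g}^{\eta^m}$. The operator $\operatorname{ad}X$ is invertible on $[X,\mathfrak k]$ and permutes its $m$ graded pieces cyclically. Hence
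$$\dim\check{\mathfrak t}^\eta+2d_\nu=\dim\check{\mathfrak g}^{\theta_\nu}=\dim\mathfrak h^{\theta_\nu}+\tfrac1m\big(\dim\mathfrak k-\dim\mathfrak h^{\theta_\nu^m}\big).$$

Any two elements of $\operatorname{Int}(\check{\mathfrak g})\eta$ that scale $X$ by $\zeta^{-1}$ agree on $\mathfrak h$. So the right side depends only on $\chi(X)$.

Apply this first with $\nu=\Lambda$. The Kostant slice $f+\bigoplus\mathfrak v_j$ is stable under $\zeta\theta_\rho$, which induces $\gamma$ on $\mathfrak c$. So the conjugate of $X$ in the slice lies in $\mathfrak p_\rho$. Applying the formula with $\nu=\rho$ gives $d_\rho=d_\Lambda$. ∎

## 5. The inclusion $\chi(\mathfrak p_\Lambda)\subset\pi(Z)$

**Lemma 1.** *Suppose $g\in G\eta$, $gx=\zeta^{-1}x$ and $\operatorname{tr}(g|V)\ne0$. Then $\chi(x)\in\pi(Z)$.*

*Proof.* Evaluation at $x$ makes $V$ a $\mathcal B^\lambda$-module. Decompose it into generalised eigenspaces $V_z$, with $z\in\pi^{-1}(\chi(x))$. By (3), $gV_z=V_{\gamma z}$. If no $z$ were fixed, $g$ would have trace zero. ∎

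Let $X\in\mathfrak p_\Lambda$. We may replace $X$ by its semisimple part. We will construct $g$ and $x$ as in Lemma 1, with $\chi(x)=\chi(X)$.

Let $\check G$ be the *simply connected* group of $\check{\mathfrak g}$, with maximal torus $\check T$. We use three standard facts [S].

- Centralisers in $\check G$ of finite-order elements of $\check G\eta$ are connected and reductive.
- For a finite-order automorphism $\theta$ of a reductive algebra $\mathfrak l$, the centraliser of a Cartan subalgebra of $\mathfrak l^\theta$ is a Cartan subalgebra of $\mathfrak l$.
- Each $w\in W^\eta$ has an $\eta$-fixed lift $\dot w\in\check G$.

**Step 1: a Levi subalgebra.** Let $\mathfrak s$ be a Cartan subalgebra of $\mathfrak z(X)^{\theta_\Lambda}$, and let $\check{\mathfrak m}=\mathfrak z(\mathfrak s)$. Then $\mathfrak h=\check{\mathfrak m}\cap\mathfrak z(X)$ is a Cartan subalgebra, and its fixed subspace is $\mathfrak s$.

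After conjugating by $\check G^{\theta_\Lambda}$, we may assume $\mathfrak s\subset\check{\mathfrak t}^\eta$. Choose a rational $\xi\in\mathfrak s$ with centraliser $\check{\mathfrak m}$, such that $(\cdot,\xi)$ separates the distinct orthogonal projections of $W\Lambda$ to $\mathfrak s$. Conjugating by some $\dot w$, we may assume $\xi$ is dominant. This replaces $\theta_\Lambda$ by $\theta_{\nu_0}$ for some $\nu_0\in W^\eta\Lambda$.

Now $\check{\mathfrak m}$ is a standard $\eta$-stable Levi subalgebra, and $\mathfrak s$ is the $\eta$-fixed part of its centre. Let $\check{\mathfrak m}'$ be its derived algebra, and let $\check M'\subset\check M$ be the corresponding connected groups. The component $X'$ of $X$ in $\check{\mathfrak m}'$ is regular semisimple there. Its centraliser $\mathfrak h'=\mathfrak h\cap\check{\mathfrak m}'$ contains no nonzero $\theta_{\nu_0}$-fixed vector.

Let $\mathfrak m\subset\mathfrak g$ be the dual standard Levi subalgebra, with Weyl group $W_M$. Take $x$ in the Kostant slice of $\mathfrak m$ with the same image in $\mathfrak t^*/W_M$ as $X$. The map $\zeta g_0$ preserves this slice and fixes that image, so $g_0x=\zeta^{-1}x$.

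After rescaling, the Killing form makes $\xi$ a cocharacter of $G$ centralising $\mathfrak m$. Every $g=z^\xi g_0$, with $z\in\mathbb C^\times$, then satisfies $gx=\zeta^{-1}x$. It remains to find $z$ with $\operatorname{tr}(g|V)\neq0$.

**Step 2: the character.** Let $\mathfrak u$ be the nilradical of the standard parabolic with Levi $\mathfrak m$. By Kostant's theorem, $H^*(\mathfrak u,V)$ is the sum of the irreducible $\mathfrak m$-modules $V^{\mathfrak m}_{\nu-\rho}$, each once, over the $\mathfrak m$-dominant $\nu\in W\Lambda$. Only the $\eta$-stable summands contribute to the trace of $g$. Therefore
$$\operatorname{tr}(g|V)\det(1-g|\mathfrak u^*)=\sum_{\substack{\nu\in W^\eta\Lambda\\ \mathfrak m\text{-dominant}}}\pm\, z^{(\nu-\rho,\xi)}\operatorname{tr}(g_0|V^{\mathfrak m}_{\nu-\rho}).\tag{5}$$

Call $\nu\in W^\eta\Lambda$ *good* if $\mathfrak p_\nu$ contains a regular semisimple element of $\check{\mathfrak m}'$. Goodness is $W_M^\eta$-invariant, and $\nu_0$ is good. In particular, $\gamma$ is regular for $[\mathfrak m,\mathfrak m]$.

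Apply Theorem A(3) to $[\mathfrak m,\mathfrak m]$. It shows that a term of (5) is nonzero exactly when $\nu$ is good. By (4), it also shows that $\mathfrak p_\nu$ contains an $\check M'$-conjugate of $X'$ for every good $\nu$.

So it suffices to prove that the good $\nu$ maximising $(\nu,\xi)$ lie in a single $W_M$-orbit. The highest power of $z$ among the nonzero terms of (5) then occurs only once.

**Step 3: no cancellation.** Let $\nu,\nu'$ be good maximisers. Put $\tilde\theta_\nu=\exp(\tau\nu)\eta\in\check G\eta$. By the choice of $\xi$, we have $\nu-\nu'\in\check{\mathfrak m}'$. So $\tilde\theta_\nu$ and $\tilde\theta_{\nu'}$ lie in the same $\check M'$-coset.

Conjugate each of them by $\check M'$ so that it scales $X'$ by $\zeta^{-1}$. The two results differ by an element of the torus $\exp\mathfrak h'$. Both act on $\mathfrak h'$ as $\theta_{\nu_0}$ does, hence without fixed vectors. The map $h\mapsto h\,\theta_{\nu_0}(h)^{-1}$ is therefore surjective on this torus, and the two results are conjugate under it. Thus
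$$\tilde\theta_{\nu'}=k\,\tilde\theta_\nu\,k^{-1}\quad\text{for some }k\in\check M.$$

The torus $\check T_0=\exp\check{\mathfrak t}^\eta$ is maximal in the $\check M$-centraliser of each of these two elements. So we may take $k$ to normalise $\check T_0$. It then represents some $w\in W_M^\eta$.

Let $H$ be the centraliser of $\tilde\theta_\nu$ in $\check G$. It is connected, so its Weyl group $W_H\subset W^\eta$ acts on $\check{\mathfrak t}^\eta$ as a reflection group. Write $\nu'=w_1\nu$ with $w_1\in W^\eta$. Then $k^{-1}\dot w_1\in N_H(\check T_0)$, and so $w^{-1}\nu'\in W_H\nu$.

Every point of $W_H\nu$ is good. Indeed, for $y\in W_H$ we have $\dot y\in\check TH$, so $\tilde\theta_{y\nu}=\dot y\tilde\theta_\nu\dot y^{-1}$ is $\check T$-conjugate to $\tilde\theta_\nu$.

Hence $\nu$ and $w^{-1}\nu'$ both maximise $(\cdot,\xi)$ on $W_H\nu$. For a finite reflection group, the maximisers on an orbit form a single orbit of the stabiliser of $\xi$. That stabiliser lies in $W_M$. So $\nu'\in W_M\nu$, which completes the proof of Theorem A. ∎

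**Proof of Corollary A′.** We have $\chi(\mathfrak p_\Lambda)=\chi(\mathfrak a)$, and both $\pi$ and $\chi|_{\mathfrak a}$ are finite. This gives part 1.

Condition (c) is the standard criterion for $\check{\mathfrak g}_\lambda$ to be quasi-split. By (F2), the fibre of $\pi$ over $\chi(\rho)$ is reduced, and hence so is the fibre of $Z$. In the free case $Z\to\mathfrak c^\gamma$ is thus flat and generically étale, so $Z$ is reduced. This gives part 2.

For minuscule $\lambda$, $\mathcal B^\lambda$ is a graded polynomial ring [P, Thm 2.6], so $Z$ is an affine space. The stabiliser of $\mathfrak a$ in the Weyl group acts on $\mathfrak a$ as $W(\mathfrak a)$ [He, Ch. VII, §8]. So $\mathfrak a/W(\mathfrak a)$ is the normalisation of $\chi(\mathfrak a)$, and the finite surjection $Z\to\chi(\mathfrak a)$ lifts to it. A finite surjection between smooth irreducible varieties is flat. Since the rings are graded, part 3 follows. ∎

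## 6. Proof of Theorem B(1)

We work with $\mathfrak{gl}_N$. Its big algebra has one extra generator, $\operatorname{tr}x$, which vanishes in the coinvariants when $m\ge2$. Until §6.3 we also allow $m=1$, $n=N$.

### 6.1. The Bethe algebra

Let $s=u\partial_u$, so that $F(s)u=uF(s+1)$. On $\mathbb C^n\otimes E$ put
$$\Omega^j=\sum_{a,b} e_{ab}\otimes\varrho_{\mu^j}(e_{ba}),\qquad z_j=n-1+\frac jm,\qquad L(s)=\prod_{j=0}^{m-1}(s-z_j-\Omega^j).$$
On $(\mathbb C^n)^{\otimes k}\otimes E$ put $\mathbb L_k(s)=L_1(s)L_2(s+1)\cdots L_k(s+k-1)$. This is the product over $j$ of the analogous operators $\mathbb L_k^j(s)$.

We compute each factor by the usual fusion argument. Fix $j$ and write $\mu=\mu^j$. Consider the Jucys–Murphy operators
$$J_i=\Omega^j_i+\sum_{l<i}(l\,i),\qquad J_i'=\Omega^j_i+\sum_{l>i}(i\,l).$$
On the $V_\nu$-isotypic part of $(\mathbb C^n)^{\otimes k}\otimes V_\mu$, both $\prod_i(w-J_i)$ and $\prod_i(w-J'_i)$ act by $\prod_{b\in\nu/\mu}(w-c(b))$. Here $c(b)$ is the content of the box $b$. If $\mathsf A$ and $\mathsf S$ are the antisymmetriser and symmetriser, then
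$$\mathbb L^j_k(s)\,\mathsf A=\prod_i(s-z_j-J_i)\,\mathsf A,\qquad \mathsf S\,\mathbb L^j_k(s)=\mathsf S\prod_i(s-z_j+k-1-J'_i).\tag{6}$$
So $\mathbb L_k$ acts on the subspace $\wedge^k\mathbb C^n\otimes E$ and on the quotient $S^k\mathbb C^n\otimes E$.

Put $\delta_j(s)=\prod_i(s-z_j-\mu^j_i+i-1)$ and $a_0=\prod_j\delta_j$. The roots of $a_0$ are simple and form the set $\Sigma=\{\ell_i/m\}$. Define
$$a_k(s)=(-1)^ka_0(s)\operatorname{tr}_{\wedge^k}\big(C^{\otimes k}\mathbb L_k(s)^{-1}\big),\qquad \mathcal D=\sum_{k=0}^nu^ka_k(s).$$

By (6) and Pieri's rule, $\delta_j(\mathbb L_k^j)^{-1}$ acts on each summand of $\wedge^k\mathbb C^n\otimes V_\mu$ by a monic polynomial of degree $n-k$. So $a_k$ is a polynomial of degree $m(n-k)$, with leading coefficient $(-1)^kc_k$.

Let $\mathcal Y$ be the algebra generated by the coefficients of the $a_k$. The matrix $L(-s)^{-1}$ satisfies the Yangian RTT relation, and the traces above are its transfer matrices. Hence $\mathcal Y$ is commutative [NO]. Give $c_k$ degree $k$, and give $E$ the principal grading with the highest weight vector $v_E$ in degree $0$. The coefficients of $a_k$ then have degree $k$.

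Expanding at infinity gives
$$(-1)^ks^{mk}\frac{a_k(s)}{a_0(s)}=c_k+\frac1s\Big(\varrho_E(\epsilon_k(C))+\frac{k(2N-mk-1)}2\,c_k\Big)+O(s^{-2}),\tag{7}$$
where $\sum_k(-y)^k\epsilon_k(C)=-\det(1-yC)\sum_{p\ge1}y^pC^p$.

**Lemma 2.** *Write $\mathcal D^{-1}=\sum_{k\ge0}u^kh_k(s)$. Then every $h_k$ has only simple poles.*

*Proof.* Put $\mathsf K=uCL(s)^{-1}$. Then $\mathsf K_k\cdots\mathsf K_1=u^kC^{\otimes k}\mathbb L_k(s)^{-1}$. For $k=2$ this preserves $\wedge^2$, so the transpose of $\mathsf K$ is a Manin matrix. The MacMahon theorem for Manin matrices [CFR] says that
$$\sum_k(-1)^k\operatorname{tr}(\mathsf A\,\mathsf K_k\cdots\mathsf K_1)\quad\text{and}\quad\sum_k\operatorname{tr}(\mathsf S\,\mathsf K_k\cdots\mathsf K_1)$$
are mutually inverse. Consequently
$$h_k(s)=a_0(s+k)^{-1}\operatorname{tr}_{S^k}\big(C^{\otimes k}\mathbb L_k(s)^{-1}\big).$$

By (6), $\delta_j(s+k)\mathbb L^j_k(s)$ acts on $V_\nu\subset S^k\mathbb C^n\otimes V_\mu$ by
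$$\prod_{i=1}^n\ \prod_{c=\mu_i-i}^{\nu_i-i}(s-z_j+k-1-c).$$
Pieri's rule gives $\nu_i\le\mu_{i-1}$, so the ranges of $c$ are disjoint. The inverse operator thus has simple poles, all in $j/m+\mathbb Z$. These cosets are distinct for distinct $j$, so the product over $j$ also has simple poles. ∎

### 6.2. A presentation of $\mathcal Y$

Keep $a_0$, but now let $a_k$, for $1\le k\le n$, be a general polynomial of degree at most $m(n-k)$. Let $\mathcal P$ be the polynomial ring on their coefficients, those of $a_k$ having degree $k$. The leading coefficients make $\mathcal P$ an $R$-algebra.

Define $\mathcal D$ and $h_k$ as before. Let $A$ be the quotient of $\mathcal P$ by the coefficients of all poles of order at least two of all the $h_k$. Lemma 2 gives a surjection $A\to\mathcal Y$.

**Lemma 3.** *The maps $A\to\mathcal Y$ and $\mathcal Y\to R\otimes E$, $b\mapsto bv_E$, are bijective.*

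*Proof.* For $\sigma,\sigma'\in\Sigma$ with $\sigma'-\sigma\in\mathbb Z_{>0}$, put
$$r_{\sigma\sigma'}=\operatorname{Res}_{z=\sigma}(z-\sigma)h_{\sigma'-\sigma}(z)\in\mathcal P.$$
This has degree $\sigma'-\sigma$. Let $A'=\mathcal P/(r_{\sigma\sigma'})$, which surjects onto $A$. Over $R$, the ring $A'$ has $m\binom n2$ generators and $m\binom n2$ relations.

We first show that $A'_0=A'/R_+A'$ is finite-dimensional. Take a point of its spectrum. The series
$$y_\sigma=\operatorname{Res}_{z=\sigma}\sum_kh_k(z)u^{z+k},\qquad\sigma\in\Sigma,$$
form a basis of formal solutions of $\mathcal Dy=0$.

The derivative $\partial y_\sigma/\partial\log u$ is also a solution. It is obtained by inserting the factor $z-\sigma$ in the residue. If it were nonzero, its lowest term would be killed by $a_0(s)$. That term would be a constant times $u^{\sigma'}$, with $\sigma'\in\Sigma$ and $\sigma'>\sigma$. But this constant is $r_{\sigma\sigma'}=0$. So no solution contains a logarithm.

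Substitute $u=t^m$. Up to a left factor, $\mathcal D$ becomes $\partial_t^N+\sum_i b_i\partial_t^{N-i}$, where $b_i\in t^{-1}\mathbb C[t^{-1}]$ has pole order at most $i$. Its exponents are the $\ell_i$ and its monodromy is trivial. The associated $\mathfrak{sl}_N$-oper is a monodromy-free point of $U'$. By (F3) it is invariant under dilations of $t$, so $a_k=0$ for all $k\ge1$.

Thus $A'$ is free over $R$, and $A'_0$ is an Artinian complete intersection. Comparing the degrees of generators and relations, and using Weyl's dimension formula, gives
$$\dim A_0'=\frac{\prod(\sigma'-\sigma)}{\prod_kk^{m(n-k)}}=\dim E.$$
The socle of $A_0'$ is one-dimensional, in degree $d=\sum_j\sum_{a<b}(\mu^j_a-\mu^j_b)$.

We finish with the socle argument of [FFR, Cor. 2]. The case $n=1$ is trivial. For $n\ge2$, (7) with $k=1$ shows that some $y\in A_0'$ of degree one acts on $E$ as $\sum_i e_{i+1,i}$. By $\mathfrak{sl}_2$-theory, $y^dv_E\ne0$. So the annihilator of $v_E$ is an ideal of $A_0'$ that does not contain the socle, and hence is zero.

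Therefore $A_0'\to E$ is bijective. By graded Nakayama, so is $A'\to R\otimes E$. This map factors through the surjections $A'\to A\to\mathcal Y$, which proves the lemma. ∎

### 6.3. Taking coinvariants

Mark the objects for $(m,n)=(1,N)$ with tildes, and write $x$ for the companion matrix in that case. By [CM], the big algebra of $\mathfrak{gl}_N$ is generated by the coefficients of Talalaev's operator $\operatorname{rdet}(\partial_{\tilde u}-x-\Omega/\tilde u)$. Restricting equivariant maps to companion matrices is injective. Multiplying this operator on the left by $\tilde u^N$ gives
$$\operatorname{tr}\Big(\prod_{i=1}^N\big(\tilde L_i(\tilde s+i-1)-\tilde ux_i\big)\,\mathsf A\Big).$$

Expand the product and move $\tilde u$ to the left. The coefficient of $(-\tilde u)^k$ is
$$\binom Nk\operatorname{tr}\big(x_1\cdots x_k\,\tilde L_{k+1}(\tilde s+k)\cdots\tilde L_N(\tilde s+N-1)\,\mathsf A\big).$$
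This equals $(-1)^k\tilde a_k(\tilde s)$, because $\tilde{\mathbb L}_N\mathsf A=\tilde a_0\mathsf A$ by (6). So the operator is $\tilde{\mathcal D}$, and Lemma 3 gives $\mathcal B^\lambda=\tilde{\mathcal Y}=\tilde A$.

Taking coinvariants sets $\tilde a_k=0$ whenever $m\nmid k$. Put
$$\tilde s=ms,\qquad u=(\tilde u/m)^m,\qquad \tilde a_{mk}(ms)=m^{N-mk}a_k(s).$$
Then $\tilde{\mathcal D}=m^N\mathcal D$, and the simple pole conditions for the two inverses coincide. Hence
$$\mathcal B^\lambda_\gamma=\tilde A_\gamma\cong A\cong\mathcal Y.$$

Finally, compare (7) for $\tilde a_{mk}$ and for $a_k$. The scalar terms match, and we obtain
$$(-1)^{mk}c_{mk}(x)\mapsto(-1)^kc_k,\qquad(-1)^{mk}\varrho(\epsilon_{mk}(x))\mapsto m(-1)^k\varrho_E(\epsilon_k(C)).$$
The generating function for the $\epsilon_k$ turns these into the formulas of Theorem B(1). ∎

## 7. The quaternionic model

Write $H_{GL_n(\mathbb H)}(\mathrm{pt})=R=\mathbb C[y_1,\dots,y_n]^{S_n}$. Here $y_i=t_i^2$, and $\pm t_i$ are the torus weights on $\mathbb C^{2n}$.

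On each component, $H_{GL_{2n}}(\mathrm{Gr}_{GL_{2n}})$ is generated over the base by the classes with restriction $\sum_i\nu_ix_i^p$ at each fixed point $\nu$. These correspond to the medium operators $\varrho(x^p)$ [BF, H]. By localisation, such a class restricts to zero on $\mathrm{Gr}_{\mathbb H}$ when $p$ is odd. The class for $x^{2p}$ restricts to $2\kappa_p$, where $\kappa_p$ has restriction $\sum_i\nu_iy_i^p$ at each fixed point $\nu\in\mathbb Z^n$.

By the quaternionic Satake equivalence [N, CMNO], convolutions of IC sheaves on $\mathrm{Gr}_{\mathbb H}$ decompose like tensor products of $GL_n$-modules. We also need the following description (cf. [CMNO, §4]), in which cohomological degrees are divided by four:
$$IH_{GL_n(\mathbb H)}(\mathrm{Gr}_{\mathbb H}^{\le\mu})\cong R\otimes V_\mu,\qquad\kappa_p\mapsto\varrho_\mu(C^p).\tag{8}$$

Here is a derivation. After a central twist, $\mu$ is a partition of some $d$. The $d$-fold convolution of $\mathbb{HP}^{n-1}$ is an iterated projective bundle. Its equivariant cohomology is
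$$R[w_1,\dots,w_d]/(\det(w_i-C))\cong R\otimes(\mathbb C^n)^{\otimes d},$$
and by localisation $\kappa_p$ acts as $\sum_iw_i^p$.

This module has two decompositions with the same number of nonzero summands: one into the modules $R\otimes V_\nu$, and one into the intersection cohomologies of the $\mathrm{Gr}^{\le\nu}_{\mathbb H}$. Each $R\otimes V_\nu$ is indecomposable as a graded module. Indeed, its endomorphism ring is the Kirillov algebra [H, §1], which is $\mathbb C$ in degree zero. By Krull–Schmidt, the two lists of summands agree. By localisation, the generic joint eigenvalues of the $\kappa_p$ on the left side of (8) are indexed by weights of $V_\mu$ and include $\mu$. This identifies the summands and proves (8).

By (8) and the Satake equivalence, the equivariant intersection cohomology of $\mathrm{Gr}_{\mathbb H}^{\le\mu^0}\tilde\times\mathrm{Gr}_{\mathbb H}^{\le\mu^1}$ is $R\otimes E$, with $2\kappa_p$ acting as $2\varrho_E(C^p)$. By Theorem B(1), this is $\mathcal B^\lambda_\gamma$ with its action of $\varrho(x^{2p})$. The odd medium operators act by zero on both sides. This proves Theorem B(2). ∎

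**Proof of Corollary B′.** The weight $\lambda$ is balanced, with $\mu^0=\lceil\mu/2\rceil$ and $\mu^1=\lfloor\mu/2\rfloor$, taken entrywise. So the two $R$-modules are free, of ranks $\dim(V_{\mu^0}\otimes V_{\mu^1})$ and $\dim V_{\mu^0+\mu^1}$.

A tensor product of irreducible $GL_n$-modules is irreducible exactly when one factor is one-dimensional. So the ranks agree exactly when $\mu^0$ or $\mu^1$ is constant, that is, when $\mu_1-\mu_n\le1$. ∎

For example, for $\mathfrak{sl}_4$ and $\lambda=2\omega_2$, the coinvariant ring has rank $4$. The real Schubert variety gives rank $3$, and the correct model is $\mathbb{HP}^1\tilde\times\mathbb{HP}^1$.

## References

- [BF] R. Bezrukavnikov, M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, Mosc. Math. J. 8 (2008).
- [CFR] A. Chervov, G. Falqui, V. Rubtsov, *Algebraic properties of Manin matrices 1*, Adv. Appl. Math. 43 (2009).
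- [CM] A. Chervov, A. Molev, *On higher-order Sugawara operators*, IMRN (2009).
- [CMNO] T.-H. Chen, M. Macerato, D. Nadler, J. O'Brien, *Quaternionic Satake equivalence*, arXiv:2207.04078.
- [E1] M. Elkner, *On involutions of minuscule Kirillov algebras induced by real structures*, arXiv:2411.16270.
- [E2] M. Elkner, *Automorphisms of medium algebras and quasi-anisotropic real affine Grassmannians*, arXiv:2610.18170.
- [FFR] B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, arXiv:0712.1183.
- [FFT] B. Feigin, E. Frenkel, V. Toledano Laredo, *Gaudin models with irregular singularities*, arXiv:math/0612798.
- [H] T. Hausel, *Commutative avatars of representations of semisimple Lie groups*, arXiv:2311.02711.
- [He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
- [N] D. Nadler, *Perverse sheaves on real loop Grassmannians*, Invent. Math. 159 (2005).
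- [NO] M. Nazarov, G. Olshanski, *Bethe subalgebras in twisted Yangians*, Comm. Math. Phys. 178 (1996).
- [NPP] S. Nadimpalli, S. Pattanayak, D. Prasad, *Character theory at a torsion element*, arXiv:2504.14684.
- [P] D. Panyushev, *Weight multiplicity free representations, 𝔤-endomorphism algebras, and Dynkin polynomials*, J. London Math. Soc. 69 (2004).
- [S] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. AMS 80 (1968).
- [Z] V. Zveryk, *Dynkin automorphism actions on Gaudin algebras*, arXiv:2311.11872.
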